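\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Unit index and isomorphisms in a family of cubic fields]
{An explicit bound for the exceptional units in a family of cubic fields,
and the isomorphisms between these fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $b\ne0,1$, let $\theta$ be the real root of $x^3-3bx-b^3$. The
unit $(b+1-\theta)^{-1}$ of $K_b=\Q(\theta)$ is a power of the fundamental unit,
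with exponent $n(b)$. Kimura and Umemoto deduced from Faltings' theorem that
$n(b)\le2$ with finitely many exceptions, without a bound for the exceptions. We
prove that a prime $q\ge5$ can divide $n(b)$ only if $q<80000$ and
$|b|<(12q)^{11q^2}$. Hence $n(b)\le2$ for $|b|\ge\exp(10^{12})$. We show that $5$
never divides $n(b)$, and we determine $n(b)$ for all squarefree $b$. We also
settle their isomorphism question: the fields $K_b$ are pairwise non-isomorphic,
apart from $K_{-1}=K_5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The family}
Let $b\neq0,1$ be an integer and $\theta$ the real root of $x^3-3bx-b^3$. The
cubic field $K_b=\Q(\theta)\subset\R$ has unit rank one. It contains the unit
$\eta_b=(b+1-\theta)^{-1}>1$, whose minimal polynomial
\begin{equation}\label{eq:min}
 X^3-3(b^2+b+1)X^2+3(b+1)X-1
\end{equation}
has discriminant $-27b^3(b^3-4)$. Define $n(b)$ by $\eta_b=\eta_0^{n(b)}$, where
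$\eta_0>1$ is the fundamental unit, and put
\[
 \mathcal E=\{-75,-3,3,5,9,96\}.
\]
Kimura and Umemoto proved the following, (K1) in \cite{KU1} and the other two in
\cite{KU2}.
\begin{itemize}
\item[(K1)] The $b$ with $2\mid n(b)$ form an explicit infinite family coming
from a Pell equation, and $3\mid n(b)$ only for $b=9$.
\item[(K2)] $4\mid n(b)$ only for $b=-75,-3,5,96$.
\item[(K3)] If $|b|\le10^{30}$ and $b\notin\mathcal E$, then $n(b)\le2$. On
$\mathcal E$ the values of $n(b)$ are, in order, $4,8,13,4,6,4$.
\end{itemize}

In \cite{KU2} the condition $q\mid n(b)$ is expressed by integral points on a
curve $C_q$, which is shown to have genus $\binom{q-1}2$. Together with Faltings'
theorem and the bound $n(b)<6082138$ proved there, this gives $n(b)\le2$ for all
but finitely many $b$. It is also shown that $\eta_5=\eta_{-1}^4$, so that
$K_{-1}=K_5$, and that there are only finitely many such coincidences. Neither
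finiteness statement is effective, and whether a second coincidence exists is
left open.

\subsection{Results}
Our main theorem makes the first finiteness statement explicit.

\begin{theoremA}\label{A}
\begin{enumerate}
\item[(i)] If a prime $q\ge5$ divides $n(b)$, then
\[
 q<80000\qquad\text{and}\qquad |b|<(12q)^{11q^2}.
\]
\item[(ii)] If $|b|\ge\exp(10^{12})$, then $n(b)\le2$.
\end{enumerate}
\end{theoremA}

For the first exponent not treated in \cite{KU2}, where the curve has genus $6$,
the method can be carried to the end.

\begin{theoremA}\label{B}
\begin{enumerate}
\item[(i)] There is no $b$ with $5\mid n(b)$.
\item[(ii)] If $b\notin\mathcal E$ and no square greater than $|b|^{1/13}$
divides $b$, then $n(b)\le2$. In particular $n(b)\le2$ for every squarefree
$b\ne\pm3,5$.
\end{enumerate}
\end{theoremA}

Whenever $n(b)\le2$, its value is given by (K1). The isomorphism question has a
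complete answer.

\begin{theoremA}\label{C}
Let $b\ne b'$. Then $K_b\cong K_{b'}$ if and only if $\{b,b'\}=\{-1,5\}$.
\end{theoremA}

By \cite[\S10.3]{KU2}, $K_b=K_{b'}$ exactly when $b(b^3-4)b'(b'^3-4)$ is a square.
Theorem~\ref{C} therefore implies that, for every integer $d\ne0,5$, the equation
$dy^2=x(x^3-4)$ has at most one solution in integers with $y>0$.

\begin{remark}
One expects that $n(b)\le2$ for every $b\notin\mathcal E$. We do not prove this.
A counterexample would satisfy $10^{30}<|b|<\exp(10^{12})$ and have a square
factor greater than $|b|^{1/13}$, and $n(b)$ would have a prime factor $q$ with
$7\le q<80000$.
\end{remark}

\begin{remark}
Theorems~\ref{A}(i) and~\ref{C} use neither (K1)--(K3) nor any machine
computation. The bound $q<80000$ uses a theorem of \cite{LMN}, stated in
\S\ref{sec:q}. Theorem~\ref{A}(ii) uses (K1) and (K2). Theorem~\ref{B}(i) uses
(K3), together with a polynomial identity and a few numerical evaluations, which
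are displayed in \S\ref{sec:five}. Theorem~\ref{B}(ii) uses part~(i) and
(K1)--(K3).
\end{remark}

\subsection{Relation to known methods}
Let $u^q=\eta_b$, and let $\gamma$ be the quotient of the two non-real conjugates
of $u$. For large $|b|$ the number $\gamma^q$ is close to a primitive sixth root
of unity; this is the source of the linear form in logarithms in \cite{KU2}. If
$q$ is prime to $6$, one of the $q$-th roots of that root of unity is again a
sixth root of unity. So one branch at infinity is rational, and Runge's method
\cite{Runge} applies. For general quantitative forms of the method see
\cite{Walsh}, and for its use with algebraic points see \cite{Bombieri,Levin}. We
apply it to a cubic point on a cover of the line of degree $q$, instead of to
$C_q$. The rational parameter we use is, up to an affine change, that of
\cite[\S4]{KU2}. Our bound for $q$ follows the argument of \cite[\S10]{KU2}, with
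one new input: a congruence which forces $u$ to grow with $q$.

The proof of Theorem~\ref{C} follows the plan of the Delone--Nagell theorem on
$x^3+dy^3=1$ \cite{DF}: a divisibility argument, then Skolem's $p$-adic method. We
apply it to a relative unit of $K_b(\sqrt{-3})/K_b$, and not to $\eta_b$. Up to a
root of unity this unit is exceptional. Lu \cite[Theorem~1.3]{Lu} has shown that
only finitely many fields of unit rank two contain two orbits of exceptional
units generating the field. He also solves the isomorphism problem for Ennola's
totally real cubic fields, by a different method.

\subsection{Outline}
\S\ref{sec:setup} introduces the cover of degree $q$. Theorem~\ref{C} comes first,
in \S\ref{sec:iso}, because the bound for $q$ needs it. Theorem~\ref{A} is proved
in \S\S\ref{sec:runge}--\ref{sec:q}, and Theorem~\ref{B} in \S\ref{sec:five}.

\section{Setup}\label{sec:setup}

Write $K=K_b$ and $\eta=\eta_b$, and let $O_K$ be the ring of integers. A unit
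$u>1$ of $K$ has conjugates $u,\mu,\bar\mu$ with $\mu=u^{-1/2}\ee^{\ii\phi}$. Its
minimal polynomial is $X^3-BX^2+AX-1$, where
\begin{equation}\label{eq:AB}
 A=2u^{1/2}\cos\phi+u^{-1},\qquad B=u+2u^{-1/2}\cos\phi .
\end{equation}
Taking $u=\eta$ gives $b^2<\eta<3b^2+3b+5$. Put
\[
 \gamma=\mu/\bar\mu,\qquad w=\gamma+\gamma^{-1}=2\cos2\phi=u(B-u)^2-2\in O_K .
\]
From \eqref{eq:AB} we get
\begin{equation}\label{eq:A2B}
 A^2-3B=u(w-1)-2u^{-1/2}\cos\phi+u^{-2}.
\end{equation}

\begin{lemma}\label{lem:far}
If $u\ge9$, then $|w-1|>\frac12u^{-3/2}$.
\end{lemma}

\begin{proof}
Otherwise $|2\cos\phi|=\sqrt{w+2}$ lies in $[1,2]$ and
$|u(w-1)+u^{-2}|<u^{-1/2}$. Then \eqref{eq:A2B} gives $0<|A^2-3B|<1$, which is
impossible for an integer.
\end{proof}

\begin{lemma}\label{lem:three}
Let $u^q=\eta$ with a prime $q\ne2,13$. Then $u\equiv1$ modulo every prime of $K$
above $3$, and $3$ divides $A$ and $B$.
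\end{lemma}

\begin{proof}
Modulo $3$, \eqref{eq:min} is $(X-1)^3$, so $u^q\equiv1$ at these primes. The
multiplicative groups of their residue fields have order $2$, $8$ or $26$, so
$u\equiv1$. Thus $u-1$ is nilpotent in $O_K/3O_K$, and the minimal polynomial of
$u$ is $(X-1)^3$ modulo $3$.
\end{proof}

Define $T_k,U_k\in\Z[W]$ by
\[
 T_k(\xi+\xi^{-1})=\xi^k+\xi^{-k},\qquad
 U_k(\xi+\xi^{-1})=\frac{\xi^k-\xi^{-k}}{\xi-\xi^{-1}},
\]
and put
\[
 g_2=X^2+3X+3,\qquad g_3=X^3+6X^2+9X+6,\qquad g=\frac{3g_3^2}{g_2^3}-2 .
\]

\begin{lemma}\label{lem:curve}
The number $r=3b/(\theta-b)$ lies in $O_K$ and satisfies
\[
 3\eta=g_2(r),\qquad 9b\eta=r^2(r+3).
\]
If $\eta\ge200$, then $|r|\ge16$ and $r^2\ge2\eta$. If $u^q=\eta$, then
\[
 \mu^{-q}+\bar\mu^{-q}=g_3(r)/g_2(r),\qquad T_q(w)=g(r).
\]
\end{lemma}

\begin{proof}
Put $z=\theta/b=(r+3)/r$. Then $b=3z/(z^3-1)$, so
$\eta^{-1}=1-b(z-1)=(z-1)^2/(z^2+z+1)$. These are the first two identities. The
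first of them shows that $r$ is integral and gives the two inequalities. By
\eqref{eq:min}, $\mu^{-q}+\bar\mu^{-q}=3(b+1)-\eta^{-1}$, which equals
$g_3(r)/g_2(r)$. Finally $T_q(w)+2=(\mu^{-q}+\bar\mu^{-q})^2/\eta$.
\end{proof}

\section{Isomorphisms between the fields $K_b$}\label{sec:iso}

\subsection{Special units}
Let $\omega=\ee^{2\pi\ii/3}$, $\lambda=\omega-\omega^2=\sqrt{-3}$ and
$F=K(\omega)$. In this section $\Tr$ and $\Nm$ refer to $F/\Q(\omega)$, and $t$ is
the trace of $F/\Q$. Let $V$ be the group of units $y$ of $F$ such that
$y\bar y=1$ and $y\equiv1$ modulo every prime above $3$. The unit ranks of $F$ and
$K$ are $2$ and $1$. The roots of unity of $F$ lie in $\Q(\omega)$, since $K/\Q$ is
not Galois. Hence $V\cong\langle\omega\rangle\times\Z$.

For $y\in V$ we have $\nu:=\Nm y\in\langle\omega\rangle$ and $3\mid t(y)$. The
characteristic polynomial of $y$ over $\Q(\omega)$ is
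\begin{equation}\label{eq:char}
 X^3-(\Tr y)X^2+\nu\,\overline{\Tr y}\,X-\nu .
\end{equation}
Call $y\in V$ \emph{special} if $\nu\ne1$ and $t(y)=0$. The second condition means
that $\Tr y\in\lambda\Z$. The inverse of a special unit is special.

\begin{lemma}\label{lem:yb}
The number $y_b=\omega(\theta-\omega b)/(\theta-\omega^2b)$ is special, with
$\Nm y_b=\omega^2$ and $\Tr y_b=(1-b)\lambda$.
\end{lemma}

\begin{proof}
Clearly $y_b\bar y_b=1$. The minimal polynomial of $z=\theta/b$ is
$\varphi=X^3-3X/b-1$, and $y_b=\omega-\omega\lambda/(z-\omega^2)$. So
\[
 \Nm y_b=\frac{\varphi(\omega)}{\varphi(\omega^2)}=\omega^2,\qquad
 \Tr y_b=3\omega+\omega\lambda\frac{\varphi'(\omega^2)}{\varphi(\omega^2)}
 =(1-b)\lambda .
\]
The characteristic polynomial \eqref{eq:char} thus has coefficients in
$\Z[\omega]$ and is $(X-1)^3$ modulo $\lambda$. Hence $y_b\in V$.
\end{proof}

\begin{lemma}\label{lem:odd}
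Let $y\in V$, and let $l\ge1$ be odd. If $y^l$ is special, so is $y$.
\end{lemma}

\begin{proof}
For any $y\in V$ with $\nu\ne1$, \eqref{eq:char} gives
$\Nm(y+\nu)=\nu^2(t(y)-1)$. Applied to $y^l$, this shows that $y^l+\nu^l$ is a
unit. Its divisor $y+\nu$ is then a unit too, so $t(y)\in\{0,2\}$. As
$3\mid t(y)$, we get $t(y)=0$.
\end{proof}

\subsection{Powers of a special unit}

\begin{proposition}\label{prop:skolem}
Let $y$ be special, with $\Nm y=\omega^2$ and $\Tr y=m\lambda$. If $m\ne2$, then
$y$ is the only special unit of norm $\omega^2$ in $\langle\omega,y\rangle$. If
$m=2$ there is exactly one more, namely $\omega y^{-2}$, and its trace is
$-4\lambda$.
\end{proposition}

\begin{proof}
Since $\Nm y\ne1$, we have $y\notin\langle\omega\rangle$. So $y$ has infinite order
and \eqref{eq:char} is irreducible. This excludes $m=0$, where $y^9=1$, and $m=1$,
where \eqref{eq:char} vanishes at $1$. Put $S=m\lambda$ and $s_k=\Tr y^k$, so that
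$s_{-k}=\bar s_k$ and
\begin{equation}\label{eq:rec}
 y^3=S(y^2+\omega^2y)+\omega^2 .
\end{equation}
The unit $\omega^iy^k$ is special exactly when $3\nmid k$ and
$\omega^is_k\in\lambda\R$. For $k=\pm1$ this forces $\omega^i=1$. Its norm is
$\omega^2$ exactly when $k\equiv1\pmod3$.

\emph{The case $|m|\ge3$.} It suffices to show that $\omega^is_k\notin\lambda\R$
for $k=3n\pm1$ with $n\ge1$. Expanding
\[
 \sum_{k\ge1}s_kX^k/k=-\log\bigl(1-\omega^2X^3-SX(1+\omega^2X)\bigr)
\]
in powers of $S$, we find for $3\nmid k$
\[
 \frac{s_k}k=\sum_{j\ge1}\frac{S^j}j\sum_{l,c}
 \binom jl\binom{c+j-1}{j-1}\omega^{2l+2c},
\]
where $0\le l\le j$, $c\ge0$ and $j+l+3c=k$. For $j\ge2$ these conditions imply
$c+1\le n\le c+j-1$, so that $n$ divides $(j-1)!\binom{c+j-1}{j-1}$. Evaluating the
terms $j=1,2$ gives
\begin{equation}\label{eq:expand}
 \frac{s_k}{kS\omega^{2n}}
 =1+n\Bigl(\frac m2\,\omega^{\pm2}\lambda+\sum_{j\ge3}c_j\frac{S^{j-1}}{j!}\Bigr),
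 \qquad c_j\in\Z[\omega].
\end{equation}
Here $\omega^2\lambda=1-\omega$ and $\omega^{-2}\lambda=-2-\omega$.

Choose a prime $p\mid m$ such that $p$ is odd or $4\mid m$, and let $e=v_p(m)$. For
$j\ge3$, the bound $v_p(j!)\le(j-1)/(p-1)$ gives
\[
 v_p(S^{j-1}/j!)\ge
 \begin{cases}2e-2&(p=2),\\ 2e&(p=3),\\ \lceil2e-\frac12\rceil&(p\ge5).\end{cases}
\]
In every case this is at least $v_p(m/2)+1$. Write \eqref{eq:expand} as
$x_0+x_1\omega$ with $x_0,x_1\in\Q$. Then $x_0\equiv1\pmod p$ and
$0<v_p(x_1)=v_p(nm/2)<\infty$. So none of $x_1$, $x_0$, $x_0-x_1$ vanishes. That is,
$x_0+x_1\omega$ lies on none of the lines $\R$, $\omega\R$, $\omega^2\R$, as
required.

\emph{The case $m\in\{-2,-1,2\}$.} Let $\mathcal O=\Z[\omega,y]$. By \eqref{eq:rec},
$y^{-1}\in\mathcal O$, $\Tr\mathcal O\subset\lambda\Z[\omega]$ and
$y^9\in1+\lambda^3\mathcal O$. So the rational integer
$\Delta_j=t(\omega^iy^k(y^9-1)^j)$ is divisible by $\lambda^{3j+1}$. In particular
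$9\mid\Delta_1$, and $v_3(\Delta_j/j)\ge4$ for $j\ge2$. The $3$-adic binomial series
and $\binom nj=\frac nj\binom{n-1}{j-1}$ give
\begin{equation}\label{eq:3adic}
 t(\omega^iy^{k+9n})-t(\omega^iy^k)\in n(\Delta_1+81\Z_3)\qquad(n\in\Z).
\end{equation}
We must examine $k=1,4,-2$. By \eqref{eq:3adic}, only the $i$ with
$9\mid t(\omega^iy^k)$ can lead to a special unit. The following table, computed
from \eqref{eq:rec}, shows that there is one such $i$ in each case.
\[
\begin{array}{rr|rrr|c|rr}
m&k&t(y^k)&t(\omega y^k)&t(\omega^2y^k)&i&k'&t(\omega^iy^{k'})\\ \hline
-2&1&0&6&-6&0&-8&147312\\
-1&1&0&3&-3&0&-8&864\\
2&1&0&-6&6&0&-8&-4752\\ \hline
-2&4&576&-120&-456&0&-5&-990\\
-1&4&48&-3&-45&2&-5&117\\
2&4&48&-120&72&2&-5&126\\
-2&-2&-36&24&12&0&7&23562\\
-1&-2&-12&9&3&1&7&-585\\ \hline
2&-2&-12&0&12&1&&
\end{array}
\]
As $k'=k\pm9$, the last column determines $\Delta_1$ modulo $81$. In the first
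three rows $v_3(\Delta_1)=3$, so $t(y^{1+9n})=0$ only for $n=0$. In the next five
rows $27\mid\Delta_1$ and $27\nmid t(\omega^iy^k)$, so $t(\omega^iy^{k+9n})$ never
vanishes.

In the last row $m=2$ and $s_2=4\omega\lambda$, so $\omega y^{-2}$ is special with
trace $-4\lambda$. Suppose that $\omega y^k$ is special, with $k\equiv-2\pmod9$.
Write $k=\pm2^al$ with $l\ge1$ odd. Then $\omega y^k=y_1^{\,l}$ for
$y_1=\omega^ly^{\pm2^a}$, and $y_1$ is special by Lemma~\ref{lem:odd}. Since
$\omega^l\ne1$, we have $a\ne0$. If $a=1$, then $y_1=(\omega y^{-2})^{\pm1}$ by the
table. The first case, with $m=-4$, then gives $l=1$ and $k=-2$. Finally let
$a\ge2$. We have $s_4=8(7+8\omega)$ and $s_{2j}=s_j^2-2\omega^{2j}\bar s_j$. By
induction, $s_{2^a}/2^{a+1}$ is congruent modulo $4$ to a sixth root of unity. Such
a root has trace $\pm1$ or $\pm2$ over $\Q$, so $t(y_1)\ne0$, a contradiction.
\end{proof}

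\begin{proof}[Proof of Theorem~\ref{C}]
We know that $K_{-1}=K_5$. Let $K_b\cong K_{b'}$ with $b\ne b'$. Each field has
only one real embedding, so $K_b=K_{b'}$. Write
$\langle\omega,y_b,y_{b'}\rangle=\langle\omega\rangle\times\langle\varepsilon\rangle$.
The exponents of $\varepsilon$ in $y_b$ and $y_{b'}$ are coprime, so we may suppose
that the first is odd. It is prime to $3$ because $\Nm y_b\ne1$. After replacing
$\varepsilon$ by a suitable $\omega^i\varepsilon^{\pm1}$, we have $y_b=\varepsilon^l$
with $l\ge1$ odd. By Lemma~\ref{lem:odd}, $\varepsilon$ is special.

Apply Proposition~\ref{prop:skolem} to whichever of $\varepsilon^{\pm1}$ has norm
$\omega^2$. By Lemma~\ref{lem:yb}, $y_b$ and $y_{b'}$ are distinct special units of
norm $\omega^2$. Hence $\{1-b,1-b'\}=\{2,-4\}$.
\end{proof}

\section{Runge's method}\label{sec:runge}

Fix a prime $q\ge5$, and put
\[
 Q=12q,\qquad N=10(q-1),\qquad M=Q^{10q}/20,\qquad
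 d_n=q^{\,n+\lfloor n/(q-1)\rfloor}.
\]
Since $q^{1/(q-1)}<\frac32$, we have $8^nd_n\le Q^n$.

\subsection{The rational branch}
Let $\Omega$ be the closed disc $|X|\ge8$ of the Riemann sphere. We have
$g(\infty)=1$ and
\[
 g-2=-X^2(X^4-18X^2-36X-27)/g_2^3 .
\]
This quartic, $g_2$ and $g_3$ have no zeros with $|X|\ge8$. So $g$ is holomorphic
on $\Omega$ and omits the values $\pm2$. On $|X|=8$ we have
$|g|\le2+3\cdot974^2/37^3<59$. By the maximum principle and Schwarz's lemma,
\begin{equation}\label{eq:g}
 |g(X)|<59,\qquad |g(X)-1|\le480/|X|\qquad(X\in\Omega).
\end{equation}
If $X\in\Omega$ and $T_q(W)=g(X)$, then $W=\xi+\xi^{-1}$ with $1\le|\xi|^q\le60$.
Hence
\begin{equation}\label{eq:TU}
 |W|<4,\qquad |T_k(W)|\le61,\qquad |U_k(W)|\le60q\qquad(1\le k\le q).
\end{equation}

\begin{lemma}\label{lem:branch}
There is a holomorphic function $v$ on $\Omega$ with $T_q(v)=g$ and
$|v(X)-1|\le40/|X|$. For every $P\in\Z[W]$, the coefficient of $X^{-n}$ in $P(v)$
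lies in $d_n^{-1}\Z$.
\end{lemma}

\begin{proof}
As $q$ is prime to $6$, we have $T_q(1)=2\cos(q\pi/3)=1$ and
$T_q'(1)=qU_q(1)=\pm q$. The finite critical values of $T_q$ are $\pm2$, and $\Omega$
is simply connected. So $g$ lifts to a function $v$ with $T_q(v)=g$ and
$v(\infty)=1$. The estimate follows from \eqref{eq:TU} and Schwarz's lemma.

The expansion of $v$ has rational coefficients, and $g-1\in X^{-1}\Z[[X^{-1}]]$.
Since $T_q(W)\equiv W^q\pmod q$, we can write
\[
 T_q(1+Y)-1=\pm qY+qY^2h(Y)+Y^q,\qquad h\in\Z[Y].
\]
Let $\varpi=q^{1/(q-1)}$, and substitute $v=1+\varpi Z$ and $X^{-1}=q\varpi x$. After
division by $q\varpi=\varpi^q$, the equation $T_q(v)-1=g-1$ gives
\[
 \pm Z+\varpi Z^2h(\varpi Z)+Z^q\in x\,\Z[\varpi][[x]].
\]
Hence $Z$, and with it $P(v)$, lies in $\Z[\varpi][[x]]$. So the coefficient of
$X^{-n}$ in $P(v)$ is a rational number whose product with $(q\varpi)^n$ is an
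algebraic integer.
\end{proof}

\subsection{The auxiliary polynomials}

\begin{lemma}\label{lem:pade}
There are $P_1,\dots,P_q\in\Z[X]$ with $P_1\ne0$ such that, for $1\le k\le q$,
\begin{align*}
 |P_k(X)|&\le NM&&(|X|\le8),\\
 |P_1(X)U_k(v(X))-P_k(X)|&\le2M(8/|X|)^6&&(|X|\ge16).
\end{align*}
\end{lemma}

\begin{proof}
Put $H=Q^{10q-2}/100$. Consider $P=\sum_{n=0}^{N-1}a_nd_nX^n$ with $a_n\in\Z$ and
$|a_n|8^nd_n\le H$. On $|X|=8$ we have $|PU_k(v)|\le60qNH\le600q^2H\le M$. So the
coefficient $c_{k,j}$ of $X^j$ in $PU_k(v)$ satisfies
\begin{equation}\label{eq:cauchy}
 |c_{k,j}|\le600q^2H\,8^{-j}\le M8^{-j}.
\end{equation}
By Lemma~\ref{lem:branch}, $c_{k,j}\in\Z$ for $j\ge0$. Moreover $q^7c_{k,j}\in\Z$ for
$-5\le j\le-1$, because $d_{n+5}/d_n$ divides $q^7$.

There are $N/2$ coefficients $c_{k,j}$ with $2\le k\le q$ and $-5\le j\le-1$. By
\eqref{eq:cauchy}, each has at most $4\cdot10^7q^9H<Q^9H/100$ possible values. The
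number of $P$ with all $a_n\ge0$ exceeds
\[
 \prod_{n=0}^{N-1}HQ^{-n}=(Q^9H/100)^{N/2}.
\]
Thus two of them give the same $N/2$ coefficients. Let $P_1$ be their difference,
and let $P_k$ be the polynomial part of $P_1U_k(v)$. This is consistent for $k=1$,
since $U_1=1$. Both estimates now follow from \eqref{eq:cauchy}.
\end{proof}

\subsection{The bound for $b$}

\begin{proposition}\label{prop:runge}
If $u^q=\eta$ for a unit $u>1$ of $K$, then $u<Q^{22q}$. Hence $|b|<Q^{11q^2}$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, as $b^2<\eta$. Suppose that
$u\ge Q^{22q}$. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:rbig}
 |r|\ge\sqrt2\,u^{q/2}\ge\sqrt2\,Q^{11q^2}.
\end{equation}
Define
\[
 f(X,W)=P_q(X)+\sum_{k=1}^{q-1}P_{q-k}(X)\,T_k(W)\in\Z[X,W].
\]
We show first that $f(r,w)=0$, and then that this contradicts \eqref{eq:rbig}.

The recurrence $Y_{k+1}=WY_k-Y_{k-1}$, satisfied by both $T_k$ and $U_k$, gives by
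telescoping
\[
 T_q(W)-T_q(W_0)=(W-W_0)\Bigl(U_q(W_0)+\sum_{k=1}^{q-1}U_{q-k}(W_0)T_k(W)\Bigr).
\]
Take $W=w$ and $W_0=v(r)$. The left side vanishes by Lemma~\ref{lem:curve}. Since
$|v(r)-1|\le40u^{-5/2}$, Lemma~\ref{lem:far} gives $w\ne v(r)$. So the second factor
vanishes. As $|T_k(w)|\le2$, Lemma~\ref{lem:pade} yields
\[
 |f(r,w)|\le4qM(8/|r|)^6\le4\cdot8^6qMu^{-3q}.
\]
Let $r',w'$ be the images of $r,w$ under a non-real embedding. Then
$|g_2(r')|=3|\mu|^q<3$, so $|r'|<8$. Also $w'=\xi+\xi^{-1}$ with
$\xi\in\{u/\mu,u/\bar\mu\}$, and $|\xi|=u^{3/2}$. Therefore
$|f(r',w')|\le2qNMu^{3(q-1)/2}$. The norm of the algebraic integer $f(r,w)$ is thus,
in absolute value, at most
\[
 16\cdot8^6q^3N^2M^3u^{-3}\le(64qNM/u)^3<1 .
\]
Hence $f(r,w)=0$.

It follows that $r$ is a root of
\[
 R(X)=g_2(X)^{3(q-1)}\prod_{T_q(W)=g(X)}f(X,W).
\]
The product is a resultant, and is a polynomial in $g$ of degree at most $q-1$ over
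$\Z[X]$. So $R\in\Z[X]$. At a root of $g_2$ the function $g$ has a pole of order $3$,
so a root $W$ of $T_q(W)-g$ has order $-3/q$ there. Hence $T_q(W)-g$ is irreducible
over $\mathbb C(X)$. Since $f$ has degree $q-1$ in $W$, we get $R\ne0$. On $|X|=8$,
\eqref{eq:TU} and Lemma~\ref{lem:pade} give
\[
 |R(X)|\le(91^3\cdot61\,qNM)^q\le Q^{(10q+5)q}\le Q^{11q^2}.
\]
The same bound holds for the coefficients of $R$. Its roots therefore have absolute
value at most $1+Q^{11q^2}$, contrary to \eqref{eq:rbig}.
\end{proof}

\section{The bound for the exponent}\label{sec:q}

\begin{lemma}\label{lem:cong}
Let $u^q=\eta$ with a prime $q\ge5$, $q\ne13$. Then $9q\le3u+6\sqrt u+15$.
\end{lemma}

\begin{proof}
Put $J=A^2-3A+9-3B$. For an algebraic integer, the trace of the $q$-th power is
congruent to the trace modulo $q$. Applied to $u^{-1}$ and $u$, this gives
$A\equiv3(b+1)$ and $B\equiv3(b^2+b+1)\pmod q$. So $q\mid J$. Also $9\mid J$ by
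Lemma~\ref{lem:three}.

Suppose that $J=0$. Then the minimal polynomial of $u$ is \eqref{eq:min} with
$c=A/3-1$ in place of $b$. Its discriminant is negative, so $c\ne0,1$ and
$u=\eta_c$. Theorem~\ref{C} gives $\{b,c\}=\{-1,5\}$, which is incompatible with
$\eta_5=\eta_{-1}^4$. Hence $|J|\ge9q$. On the other hand
$|J|\le3u+6\sqrt u+15$, by \eqref{eq:AB} and \eqref{eq:A2B}.
\end{proof}

We need Th\'eor\`eme~3 of Laurent, Mignotte and Nesterenko \cite{LMN}. Suppose that
$\alpha$ is algebraic of degree $2D$ and absolute logarithmic height $h(\alpha)$, that
$|\alpha|=1$, and that $\alpha$ is not a root of unity. For positive integers $b_1,b_2$
put
\begin{gather*}
 a=\max\{20,\ 10.98|\log\alpha|+Dh(\alpha)\},\\
 H=\max\Bigl\{17,\ \frac{\sqrt D}{10},\
 D\log\Bigl(\frac{b_1}{2a}+\frac{b_2}{68.9}\Bigr)+2.35D+5.03\Bigr\}.
\end{gather*}
The theorem states that $\log|b_1\ii\pi-b_2\log\alpha|\ge-8.87aH^2$.

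\begin{proof}[Proof of Theorem~\ref{A}]
(i) Write $\eta=u^q$. The bound for $b$ is Proposition~\ref{prop:runge}. Suppose that
$q\ge80000$. Then $\log u>12$ by Lemma~\ref{lem:cong}. By Lemma~\ref{lem:curve} and
\eqref{eq:g},
\[
 |\gamma^{3q}+1|=|\gamma^q+1|\,|T_q(w)-1|\le960u^{-q/2}.
\]
Choose $\alpha=\ee^{\ii\vartheta}$ among $\pm\gamma^{\pm1}$ with $0<\vartheta\le\pi/2$.
There is then an integer $j$ with
\[
 0\le j<3q/2,\qquad |j\pi-3q\vartheta|\le1600u^{-q/2}.
\]
The Galois closure of $K$ has group $S_3$. So the conjugates of $\alpha$ are
$\alpha^{\pm1}$, two numbers of absolute value $u^{3/2}$, and their inverses. Thus
$\alpha$ is not a root of unity, $D=3$ and $h(\alpha)=\frac12\log u$. Taking the norm of
$\alpha-1$ gives $\vartheta\ge\frac14u^{-3/2}$, so $j\ne0$.

Apply the theorem with $b_1=j$ and $b_2=3q$. Here
$20\le a\le17.25+\frac32\log u\le2.94\log u$ and $H\le3\log q+4.55$. We obtain
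\[
 q\le2+53(3\log q+4.55)^2 .
\]
At $q=80000$ the right side is less than $78300$, and its quotient by $q$ is
decreasing. This is a contradiction.

(ii) Let $n(b)\ge3$ and $b\notin\mathcal E$. By (K1) and (K2), a prime $q\ge5$ divides
$n(b)$. By (i), $\log|b|<11\cdot80000^2\log960000<10^{12}$.
\end{proof}

\section{The exponent $5$}\label{sec:five}

For $q=5$ the bound of Proposition~\ref{prop:runge} lies far beyond the range of
(K3). We replace $f$ by an explicit function, which is only required to be bounded
on the four irrational branches, and we take its trace instead of its norm.

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Suppose that $u^5=\eta$. By (K3), $|b|>10^{30}$, so $u>10^{12}$ and $|r|>10^{30}$. Let
$\tau=\pm u^{-1/2}$ have the common sign of $b$ and $r$, and write
$\mu=\tau\ee^{\ii\psi}$. Lemma~\ref{lem:curve} gives $2\cos5\psi=\sqrt{g(r)+2}$. By
\eqref{eq:g}, after exchanging $\mu$ and $\bar\mu$ if necessary, $\psi$ lies within
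$100/|r|$ radians of an angle $\psi_0\in6^\circ+72^\circ\Z$. Lemma~\ref{lem:far} rules
out $150^\circ$. So we may take
\[
 \psi_0\in\{6^\circ,78^\circ,222^\circ,294^\circ\}.
\]
Put $y=u^3(B-u)=2\tau^{-5}\cos\psi$ and $y_0=\frac2{\sqrt3}\cos\psi_0$. Then $y\in O_K$ and
$|y/r-y_0|<10^{-27}$. By the formula for $\cos5\psi$ and Lemma~\ref{lem:curve},
$G(r,y)=0$, where
\[
 G(X,Y)=Y^5-\tfrac53g_2Y^3+\tfrac59g_2^2Y-\tfrac19g_2g_3 .
\]

\emph{The function.} Put $\Psi=3(Y-2)(Y^2+Y-1)/X$ and
\begin{align*}
\Phi={}&(262930-345925Y)\Psi+(434375X-640875)Y^4\\
&+(-434375X^2+119625X+1702575)Y^3\\
&+\bigl(-\tfrac{868750}3X^3-702125X^2+1020250X+4067460\bigr)Y^2\\
&+\bigl(\tfrac{868750}3X^4+1049625X^3-108200X^2-5408200X-8395608\bigr)Y\\
&-\tfrac{434375}9X^5-305250X^4-313850X^3+1114955X^2+3313617X .
\end{align*}
For some $G_2\in\Z[X,Y]$ we have
\[
 9G=9(Y-2)(Y^2+Y-1)^2-45X(Y-1)(Y^2+Y-1)+X^2G_2 .
\]
Hence $\Psi^2-15(Y-1)\Psi+(Y-2)G_2$ vanishes at $(r,y)$, and $\Psi(r,y)\in O_K$. As
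$r^2/3=\eta-r-1$, the number $\Phi(r,y)$ is a polynomial over $\Z$ in $r$, $\eta$, $y$ and
$\Psi(r,y)$. By Lemma~\ref{lem:three} and these two equations, the four numbers are
congruent to $0,1,2,0$ modulo every prime above $3$. Therefore
\begin{equation}\label{eq:tr3}
 \Tr_{K/\Q}\Phi(r,y)\in3\Z .
\end{equation}

\emph{The real embedding.} Put
\begin{align*}
 \rho(Z)&=1143315Z^3-2528708.4Z^2+1773888.6Z+3092412.6,\\
 L&=Y+X+\tfrac65+\tfrac6{25}X^{-1}-\tfrac{123}{125}X^{-2}
   -\tfrac{549}{625}X^{-3}-\tfrac{98109}{15625}X^{-4},
\end{align*}
where the decimals are exact. Multiplying out shows that all terms of positive
total degree cancel in
\[
 \bigl(\Phi+\rho(Y/X)\bigr)L-(434375X-640875-1037775X^{-1})\,G .
\]
What remains has degree at most $5$ in $Y$, and the absolute values of its
coefficients add up to less than $10^9$. Since $|y/r|<1.2$ and $|L(r,y)|>|r|/10$, we
get $|\Phi(r,y)+\rho(y_0)|<10^{-18}$.

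\emph{The other embeddings.} Let $r',y'$ be the images of $r,y$ under $u\mapsto\mu$. As
$g_2(r')=3\mu^5$, the number $r'$ lies within $10^{-29}$ of a root $r_0$ of $g_2$. Now
$9b\mu^5=r'^2(r'+3)$ is close to $-3r_0$ and has argument $5\psi$. So
$r_0=-(3+\ii\sqrt3)/2$. Moreover $y'=\mu^3(u+\bar\mu)$ lies within $2\cdot10^{-24}$ of
$\tau\ee^{3\ii\psi_0}$. Writing $\Phi(r_0,Y)=\sum_j\Phi_jY^j$, we have
\begin{gather*}
 \Phi_0=-127333r_0-3555720,\qquad \Phi_1=88540r_0+605037,\\
 \Phi_2=614280r_0+1243050,\qquad |\Phi_3|,\,|\Phi_4|<10^7 .
\end{gather*}
With $\kappa_j=2\operatorname{Re}(\Phi_j\ee^{3\ii j\psi_0})$, it follows that
\[
 \Tr_{K/\Q}\Phi(r,y)=-6729441-\rho(y_0)+\kappa_1\tau+\kappa_2\tau^2+\epsilon,
 \qquad|\epsilon|<10^{-10}.
\]

\emph{Conclusion.} We have $3\mid6729441$, $|\kappa_1|<9.6\cdot10^5$,
$|\kappa_2|<2\cdot10^6$ and $|\tau|<10^{-6}$. By \eqref{eq:tr3}, the distance from
$\rho(y_0)$ to $3\Z$ is less than $1$. To two decimals the values are
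\[
\begin{array}{c|cccc}
\psi_0&6^\circ&78^\circ&222^\circ&294^\circ\\ \hline
\rho(y_0)&3526207.86&3388354.82&-1014226.42&3486198.14\\
\text{distance}&1.14&1.18&1.42&0.14
\end{array}
\]
So $\psi_0=294^\circ$. In this case
\begin{gather*}
 y_0=0.469659020738195\ldots,\qquad \rho(y_0)=3486198.1353250656\ldots,\\
 \kappa_1=-850839.5892\ldots,\qquad \kappa_2=-104974.1\ldots.
\end{gather*}
Thus $\kappa_1\tau+\kappa_2\tau^2$ differs from $0.1353250656$ by less than
$2\cdot10^{-10}$, which gives $|\tau^{-1}+6287376|<0.1$. But then the integer
$A=2\tau^{-1}\cos\psi+u^{-1}$ lies between $-5114612.6$ and $-5114612.3$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Let $b\notin\mathcal E$ and $n(b)\ge3$. By (K1)--(K3) and part~(i), $|b|>10^{30}$ and
$\eta=u^q$ with a prime $q\ge7$. In particular $u\le(4b^2)^{1/7}$. Let $b_0$ be the
product of the primes $p\ge5$ with $v_p(b)$ odd. The discriminant of $u$ is
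$-27b^3(b^3-4)$ times a rational square, so it is divisible by $b_0$. Hence
\[
 b_0\le|u-\mu|^4|\mu-\bar\mu|^2\le4(u+1)^4/u\le5(4b^2)^{3/7}<10|b|^{6/7}.
\]
The largest square dividing $b$ is at least
$|b|/(6b_0)>|b|^{1/7}/60>|b|^{1/13}$.
\end{proof}

\end{document}
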